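\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Sg}{\mathbb{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sep}{Sep}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{conj*}{Fiber conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Hyperfields and the fiber conjecture]{Hyperfields and the Fiber Conjecture for Complexes of Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Bandelt, Chepoi and Knauer that every complex of oriented matroids is a fiber of an oriented matroid. Our smallest counterexample has rank two and six elements. We also show that fibers of oriented matroids have infinitely many excluded minors of rank two, and that recognizing them is NP-hard even in bounded rank. The obstructions come from asking whether the faces of a complex fit together into one oriented matroid, a question we also study over hyperfields.
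\end{abstract}

\maketitle

\section{Introduction}

An oriented matroid records how a family of hyperplanes divides a real vector space. If one looks at the hyperplanes only inside an open convex set, one obtains a more general object, which includes affine arrangements, the linear extensions of a poset, and the orthants met by a convex body. Bandelt, Chepoi and Knauer \cite{BCK} axiomatized this situation under the name {\bf complex of oriented matroids}, or {\bf COM}. They conjectured that their axioms describe exactly the convex regions of oriented matroids. In this paper we show that they do not, and that no finite list of excluded minors will repair the statement.

\subsection{The fiber conjecture}

Given an oriented matroid, prescribe the signs of some of its elements, keep the covectors which have those signs, and forget the prescribed coordinates. The result is called a {\bf fiber}. It is the combinatorial counterpart of an arrangement restricted to an open polyhedron, and it is always a COM.

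\begin{conj*}[\cite{BCK}]
Every COM is a fiber of an oriented matroid.
\end{conj*}

In the language of \cite{KM}, this says that the tope graph of every COM is a convex subgraph of the tope graph of an oriented matroid. It holds for realizable COMs and for affine oriented matroids. If true in general, it would represent every COM by a region in a pseudosphere arrangement.

We prove the following:
\begin{itemize}
\item There is a COM of rank two on six elements which is not a fiber of any oriented matroid (Theorem~\ref{thm:spiral}).
\item There are infinitely many minor-minimal counterexamples of rank two (Corollary~\ref{cor:minors}).
\item It is NP-hard to distinguish realizable COMs from COMs which are not fibers of oriented matroids, even if the rank is bounded and all faces are realizable (Theorem~\ref{thm:np}).
\end{itemize}

\subsection{Relation to the work of Baker and Bowler}

The conjecture allows arbitrarily many auxiliary elements, so we need an obstruction which does not mention them. Ours asks whether the faces fit together into one oriented matroid. Baker and Bowler \cite{BB} showed that matroids and oriented matroids are both ``linear subspaces'' over suitable hyperfields. Their theory has one notion of orthogonality, one theory of minors, and a push-forward operation which changes the coefficients.

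We use it to extend the obstruction to other coefficients, defining an {\bf envelope} of a COM over a hyperfield $F$. This is an $F$-matroid on the same ground set which plays the role of the linear span of a convex region. A fiber has an envelope over the hyperfield of signs, and hence over every hyperfield to which the signs map. For our six-element example, three orthogonality relations show that an envelope over $F$ forces $1=-1$ in $F$. More generally, we use contraction of $F$-matroids to encode amalgamation problems in envelopes (Theorem~\ref{thm:universal}).

\subsection{Other related work}

The fiber conjecture extends a question of Lawrence \cite{Law} about lopsided sets, which are the COMs whose faces are all free. Lopsided sets always have envelopes, and we do not answer Lawrence's question.

Non-realizable COMs appear already in \cite{Law,BCK}, and COMs of rank two are studied in \cite{CKP}. Our Lemma~\ref{lem:glue} is a variant of the amalgams of \cite{BCK}. The failure of amalgamation for matroids is classical; see \cite{PT} and \cite[\S 11.4]{Oxley}. Theorem~\ref{thm:np} is in the spirit of Richter-Gebert's proof that orientability is NP-complete \cite{RG}, although we give a direct reduction. Gu and Knauer \cite{GK} have recently disproved two other conjectures about oriented matroids, those of Las Vergnas and of Cordovil--Las Vergnas. We know of no earlier counterexample to the fiber conjecture.

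\subsection{Structure of the paper}

Section~\ref{sec:background} collects the background on hyperfields and COMs. In Section~\ref{sec:results} we introduce envelopes, describe our two constructions, and state the theorems. Their proofs are in Section~\ref{sec:proofs}.

\section{Hyperfields and sign vectors}\label{sec:background}

\subsection{Hyperfields}

In a {\bf hyperfield} the sum $x\boxplus y$ is a non-empty set, and $-x$ is the unique element with $0\in x\boxplus -x$; see \cite[\S 2]{BB} for the axioms.

\begin{example}
The {\bf sign hyperfield} is $\Sg=\{0,1,-1\}$, with $1\boxplus1=\{1\}$ and $1\boxplus-1=\Sg$. We often write $+$ and $-$ for $1$ and $-1$. The {\bf Krasner hyperfield} is $\KK=\{0,1\}$, with $1\boxplus 1=\KK$.
\end{example}

Throughout, $F$ is a hyperfield with $1\in1\boxplus1$. Equivalently, there is a homomorphism $\iota:\Sg\to F$. Examples include $\Sg$, $\KK$, and the tropical, phase and triangle hyperfields. If $1=-1$ in $F$, then $\iota$ factors through $\KK$.

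Vectors $X,Y\in F^E$ are {\bf orthogonal} if $0$ belongs to the hypersum of the products $X(e)Y(e)$. All ground sets $E$ are finite.

\subsection{Matroids over hyperfields}

By an {\bf $F$-matroid} we mean a weak $F$-matroid in the sense of \cite[\S 3]{BB}. It consists of a matroid together with, for each circuit, a vector in $F^E$ with that support, defined up to scaling. These vectors are the {\bf $F$-circuits}. They must satisfy {\bf modular elimination}: if the union of the supports of $C$ and $C'$ has nullity two and $C(e)=-C'(e)\neq0$, then some $F$-circuit $C''$ has $C''(e)=0$ and $C''(f)\in C(f)\boxplus C'(f)$ for all $f$.

We use the following facts from \cite[\S\S 3--4]{BB}.
\begin{itemize}
\item $\KK$-matroids are matroids, and $\Sg$-matroids are oriented matroids.
\item The $F$-circuits of $M$ supported in $T$ define an $F$-matroid $M|T$. The nonzero restrictions of $F$-circuits to $E\setminus A$ of minimal support define an $F$-matroid $M/A$. The underlying matroids are the usual restriction and contraction.
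\item Applying a homomorphism $f$ to the circuits of $M$ and rescaling defines a {\bf push-forward} $f_*M$ with the same underlying matroid.
\end{itemize}
It is immediate that push-forward commutes with minors and preserves orthogonality. The {\bf covectors} of an oriented matroid are the sign vectors orthogonal to all its circuits \cite{OM}. We identify an oriented matroid with its set of covectors when convenient.

\subsection{Complexes of oriented matroids}

For $X,Y\in\Sg^E$, let $X^0$ be the zero set of $X$, and let $\Sep(X,Y)=\{e: X(e)Y(e)=-1\}$. The composition $X\circ Y$ agrees with $Y$ on $X^0$ and with $X$ elsewhere.

\begin{defn}[\cite{BCK}]
A non-empty set $\cL\subseteq\Sg^E$ is a {\bf COM} if:
\begin{itemize}
\item (FS) $X\circ(-Y)\in\cL$ for all $X,Y\in\cL$.
\item (SE) For all $X,Y\in\cL$ and $e\in\Sep(X,Y)$, some $Z\in\cL$ has $Z(e)=0$ and agrees with $X\circ Y$ outside $\Sep(X,Y)$.
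\end{itemize}
\end{defn}

Axiom (FS) implies closure under composition, and (SE) is symmetric in $X$ and $Y$. The oriented matroids are the COMs containing $0$. For $X\in\cL$, the {\bf face} $\cL(X)=\{Y|_{X^0}:Y\in\cL\}$ is an oriented matroid on $X^0$. The {\bf rank} of $\cL$ is the largest rank of a face.

For $A\subseteq E$ and $T\in\Sg^A$, the {\bf fiber} of $\cL$ at $T$ is
\[
\{X|_{E\setminus A}: X\in\cL,\ X|_A=T\},
\]
provided this set is non-empty. A {\bf minor} is obtained by taking a fiber and then deleting some coordinates. Minors of COMs are COMs, and minors of fibers of oriented matroids are fibers of oriented matroids.

A COM is {\bf realizable} if it is the set of sign vectors of a family of real affine functions on an open polyhedron. This property also passes to minors. After homogenizing and adjoining the inequalities of the polyhedron as new elements, one sees that a realizable COM is a fiber of an oriented matroid.

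\section{Envelopes}\label{sec:results}

\subsection{The obstruction}

\begin{defn}
An {\bf $F$-envelope} of a COM $\cL\subseteq\Sg^E$ is an $F$-matroid $M$ on $E$ such that, for every $X\in\cL$:
\begin{itemize}
\item (E1) $\iota(X)$ is orthogonal to every $F$-circuit of $M$.
\item (E2) $M|X^0=\iota_*\cL(X)$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:envelope}
A fiber of an oriented matroid has an $F$-envelope for every $F$.
\end{lemma}

\begin{proof}
By pushing forward, we may assume $F=\Sg$. Let $\cL$ be the fiber of $M'$ at $T\in\Sg^A$, and put $M=(M'/T^0)|E$. Every $X\in\cL$ is a covector of $M$, which gives (E1). Any covector $Y$ of $M$ lifts to a covector $Y'$ of $M'$ vanishing on $T^0$. The composition $(X,T)\circ Y'$ equals $T$ on $A$, so $X\circ Y\in\cL$. Hence $Y|_{X^0}\in\cL(X)$, which gives (E2).
\end{proof}

\subsection{Spirals}

Fix $m\geq2$. Let $P$ be the regular $2m$-gon with vertices $p_i=(\cos(\pi i/m),\sin(\pi i/m))$. For $i$ modulo $m$, let $a_i$ be a nonzero linear form vanishing at $p_i$, chosen so that $a_1(p_0)>0$. Let $s_i$ be the affine function with
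\[
s_i(0)=1,\qquad s_i(p_{i-1})=s_i(p_i)=0.
\]
Then $s_i-s_{i+1}$ is a nonzero multiple of $a_i$.

Our ground set consists of $a_0,\ldots,a_{m-1}$ and the {\bf sides} $s_0,\ldots,s_{2m+1}$. Although $s_{i+2m}$ and $s_i$ are equal as functions, we regard them as different elements. We define two kinds of sets of sign vectors:
\begin{itemize}
\item The {\bf hub} consists of the sign vectors of the points in a small disc around $0$.
\item For $0\leq i\leq 2m$, the $i$th {\bf petal} is obtained from the points in a small disc around $p_i$. We record the signs of $a_0,\ldots,a_{m-1}$, $s_i$ and $s_{i+1}$, and assign $+$ to every other side.
\end{itemize}
Let $\Lambda_m$ be the union of the hub and the petals. The petals wind a little more than once around the hub, since petals $0$ and $2m$ are different but lie over the same point. Let $\cL_m$ be obtained from $\Lambda_m$ by deleting $s_0$ and $s_{2m+1}$.

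\begin{theorem}\label{thm:spiral}
For $m\geq2$, the set $\cL_m$ is a COM of rank two on $3m$ elements. It has an $F$-envelope if and only if $1=-1$ in $F$. In particular, it is not a fiber of an oriented matroid.
\end{theorem}

\begin{example}
The COM $\cL_2$ is made of three squares and three hexagons. Each row below gives a sign vector of minimal support, and the linear relation (if any) which defines the face on its zero set.
\[
\begin{array}{l|cccccc|l}
 & a_0&a_1&s_1&s_2&s_3&s_4&\\ \hline
\text{hub}     &0&0&+&+&+&+&\\
\text{petal }0 &0&+&0&+&+&+&\\
\text{petal }1 &+&0&0&0&+&+& s_2=s_1+2a_1\\
\text{petal }2 &0&-&+&0&0&+& s_3=s_2+2a_0\\
\text{petal }3 &-&0&+&+&0&0& s_4=s_3-2a_1\\
\text{petal }4 &0&+&+&+&+&0&
\end{array}
\]
\end{example}

\begin{remark}\label{rmk:trees}
Rank two is best possible. After removing constant and parallel elements and reorienting, a COM of rank at most one is given by the vertices and edges of a rooted tree (cf.~\cite{KM}). It is realized by coordinates $x_e$, one for each edge, subject to $x_f>x_e$ when $f$ is a descendant of $e$, and to $x_e+x_f>0$ when $e$ and $f$ are incomparable.
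\end{remark}

The obstruction in $\cL_m$ cannot be seen in small minors.

\begin{theorem}\label{thm:minors}
Every minor of $\cL_m$ with at most $m-3$ elements is realizable.
\end{theorem}

A minimal minor of $\cL_m$ which is not a fiber of an oriented matroid therefore has at least $m-2$ elements. Together with Remark~\ref{rmk:trees}, this gives:

\begin{cor}\label{cor:minors}
Within the class of COMs, the fibers of oriented matroids have infinitely many excluded minors of rank two.
\end{cor}

\subsection{Amalgamation}

\begin{defn}
Let $\Delta$ be a simplicial complex with finite vertex set $J$. An {\bf atlas} $\cR$ on $\Delta$ is a family of loopless realizable oriented matroids $R_I$, one on each $I\in\Delta$, with $R_{I'}|I=R_I$ whenever $I\subseteq I'$. It is {\bf globally realizable} if all the $R_I$ are restrictions of one realizable oriented matroid on $J$.
\end{defn}

Fix $k\geq1$. For $I\subseteq J$, put
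\[
E_I=\{z_{js},\,w_{js} : j\in I,\ 0\leq s\leq k\}.
\]
For $I\in\Delta$, let $M_I$ be the set of $X\in\Sg^{E_I}$ for which some covector $Y$ of $R_I$ satisfies
\begin{equation}\label{eq:lift}
X(w_{js})\in X(z_{js})\boxplus Y(j)\qquad\text{for all $j\in I$ and all $s$.}
\end{equation}
If linear forms $u_j$ realize $R_I$, then $M_I$ is realized by new independent coordinates $z_{js}$ and the forms $w_{js}=z_{js}+u_j$. So $M_I$ is an oriented matroid.

Let $\cL(\cR,k)\subseteq\Sg^{E_J}$ consist of the covectors of all the $M_I$, each extended by $+$ outside $E_I$.

\begin{theorem}\label{thm:universal}
For every atlas $\cR$, the set $\cL(\cR,k)$ is a COM, and each of its faces is a restriction of some $M_I$. Moreover:
\begin{enumerate}
\item If $\cR$ is globally realizable, then $\cL(\cR,k)$ is realizable.
\item If $\cL(\cR,k)$ has an $F$-envelope, then there are $F$-matroids $N_S$, one on each $S\subseteq J$ with $5|S|\leq k$, such that $N_{S'}|S=N_S$ whenever $S\subseteq S'$, and $N_S=\iota_*R_S$ whenever $S\in\Delta$.
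\end{enumerate}
\end{theorem}

Thus for $k\geq5|J|$, an $F$-envelope yields a single $F$-matroid extending all the $\iota_*R_I$.

\begin{example}
Let $\Delta$ have facets $\{1,2,3\}$, $\{1,2,4\}$ and $\{1,3,4\}$. Make the first two circuits, with any signs, and make the third independent. No matroid has these restrictions. Hence $\cL(\cR,20)$ has no envelope over any $F$, not even over $\KK$.
\end{example}

\subsection{Complexity}

In the next statement, a COM is given by the full list of its sign vectors.

\begin{theorem}\label{thm:np}
From a 3-CNF formula $\Phi$ one can construct in polynomial time a COM $\cL_\Phi$, of rank at most $284$ and with realizable faces, such that:
\begin{enumerate}
\item If $\Phi$ is satisfiable, then $\cL_\Phi$ is realizable.
\item If $\Phi$ is unsatisfiable, then $\cL_\Phi$ has no $\Sg$-envelope.
\end{enumerate}
In particular, deciding whether a COM is a fiber of an oriented matroid is NP-hard.
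\end{theorem}

By contrast, (FS) and (SE) can be checked in polynomial time. So unless $\mathrm{P}=\mathrm{NP}$, no axioms which can be checked in polynomial time characterize fibers of oriented matroids.

\section{Proofs}\label{sec:proofs}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
For $i=1,2$, let $\mathcal A_i$ be a COM on $E_i$. Put $E_0=E_1\cap E_2$, and let $T_i\in\{+,-\}^{E_i\setminus E_0}$. Suppose that the fiber of $\mathcal A_1$ at $T_1$ and the fiber of $\mathcal A_2$ at $T_2$ are both equal to $\{X|_{E_0}:X\in\mathcal A_1\}$. Extend the vectors of $\mathcal A_1$ by $T_2$ and those of $\mathcal A_2$ by $T_1$. Then $\mathcal A_1\cup\mathcal A_2$ is a COM on $E_1\cup E_2$.
\end{lemma}

\begin{proof}
We need only consider pairs $X\in\mathcal A_1$, $Y\in\mathcal A_2$. Put
\[
X'=(X|_{E_0},T_1,T_2),\qquad Y'=X'\circ Y.
\]
By hypothesis $X'\in\mathcal A_1\cap\mathcal A_2$. Hence $Y'\in\mathcal A_2$, and since $Y'$ extends $T_2$, also $Y'\in\mathcal A_1$.

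The vectors $Y$ and $Y'$ agree on $X^0$, and the vectors $X$ and $X'$ agree on $Y^0$. Therefore $X\circ(-Y)=X\circ(-Y')\in\mathcal A_1$ and $Y\circ(-X)=Y\circ(-X')\in\mathcal A_2$. This proves (FS).

For (SE), let $e\in\Sep(X,Y)$. If $e\in E_2$, eliminate $e$ between $X'$ and $Y$ in $\mathcal A_2$. The result has the required values on $E_2$. On $E_1\setminus E_0$ it equals $T_1$, as does $X\circ Y$ outside $\Sep(X,Y)$. If $e\notin E_2$, eliminate $e$ between $X$ and $Y'$ in $\mathcal A_1$. This suffices because $\Sep(X,Y')=\Sep(X,Y)\setminus E_2$ and $X\circ Y'=X\circ Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spiral}}

Put $b_i=s_i-s_{i+1}$. This is a nonzero multiple of $a_i$, so each sign vector $Y$ assigns it a sign $Y(b_i)$. We have $b_i(p_{i-1})<0<b_i(p_{i+1})$. The restriction of petal $i$ to $\{a_i,s_i,s_{i+1}\}$ is the uniform oriented matroid $H_i$ of rank two defined by
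\begin{equation}\label{eq:hex}
Y(b_i)\in Y(s_i)\boxplus-Y(s_{i+1}).
\end{equation}
All other coordinates are constant and nonzero on this petal.

\begin{lemma}\label{lem:faces}
The set $\Lambda_m$ is a COM. Its faces on more than one element are the $H_i$ and a uniform oriented matroid of rank two on $\{a_0,\ldots,a_{m-1}\}$.
\end{lemma}

\begin{proof}
The hub is a COM. We attach the petals in order, applying Lemma~\ref{lem:glue} with $\mathcal A_2=H_i$. We take $T_2$ to be positive, and $T_1$ to consist of the constant signs of petal $i$ on the remaining old elements.

For $i=0$ we have $E_0=\{a_0\}$, and all three sets in the hypothesis of the lemma are $\Sg$.

For $i\geq1$ we have $E_0=\{a_i,s_i\}$. By \eqref{eq:hex}, the fiber of $H_i$ at $s_{i+1}=+$ consists of the following values of $(b_i,s_i)$:
\[
(+,+),\quad(0,+),\quad(-,+),\quad(-,0),\quad(-,-).
\]
An old vector with $s_i\neq+$ lies in petal $i-1$, and so has $b_i=-$. Thus old vectors take only these five values. All five occur together with $T_1$. The first three occur in the hub, near the ray through $p_i$. The last two occur in petal $i-1$, near the interior of the edge $[p_{i-1},p_i]$. So the lemma applies, and $\Lambda_m$ is a COM.

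The zero sets with more than one element are $\{a_0,\ldots,a_{m-1}\}$ and the triples $\{a_i,s_i,s_{i+1}\}$. On the first, every vector restricts to the sign vector of a point of the plane. For the triples, we check that every $Y\in\Lambda_m$ satisfies \eqref{eq:hex}. This is clear on petal $i$, and whenever $Y(s_i)=Y(s_{i+1})=+$. On petal $i-1$ we have $Y(b_i)=-$ and $Y(s_{i+1})=+$. On petal $i+1$ we have $Y(b_i)=Y(s_i)=+$. In both cases \eqref{eq:hex} holds.
\end{proof}

It follows that $\cL_m$ is a COM of rank two. Suppose that $M$ is an $F$-envelope of $\cL_m$. By (E2), the closure of $\{a_0,a_1\}$ contains every $a_i$, and the closure of $\{a_i,s_i\}$ contains $s_{i+1}$ for $1\leq i<2m$. So $\{a_0,a_1,s_1\}$ spans $M$. Consequently some $F$-circuit $C$ is supported in $\{a_0,a_1,s_1,s_{2m}\}$.

On these four elements, the centers of the hub, petal $0$ and petal $2m$ have the sign vectors
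\[
(0,0,+,+),\qquad(0,+,0,+),\qquad(0,+,+,0).
\]
By (E1) and the uniqueness of additive inverses,
\[
C(s_1)=-C(s_{2m}),\qquad C(a_1)=-C(s_{2m}),\qquad C(a_1)=-C(s_1).
\]
If one of these three entries is zero then all are, and $a_0$ is a loop, contrary to (E2). Hence $C(a_1)=-C(a_1)\neq0$, and $1=-1$ in $F$.

For the converse, note that any two of the zero sets in Lemma~\ref{lem:faces} share at most one element. They are therefore lines of a simple matroid of rank three, whose other lines have two elements. Over $\KK$, condition (E1) says that each zero set is a flat. So this matroid is a $\KK$-envelope of $\Lambda_m$, and deleting $s_0$ and $s_{2m+1}$ gives a $\KK$-envelope of $\cL_m$. If $1=-1$ in $F$, we may push it forward to $F$.

The last assertion of the theorem follows from Lemma~\ref{lem:envelope} with $F=\Sg$. \qed

\subsection{Proof of Theorem~\ref{thm:minors}}

Regard the given minor as a minor of $\Lambda_m$. Let $\Sigma$ be the set of sides which either survive in it or are prescribed to be $0$ or $-$. Each vector of $\Lambda_m$ has at most two non-positive sides, so $|\Sigma|\leq m-1$.

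Divide $\{0,\ldots,2m\}$ into intervals, called {\bf runs}, by putting $i-1$ and $i$ in the same run exactly when $s_i\in\Sigma$. A run $\rho$ has at most $m$ members, so the points $p_i$ with $i\in\rho$ span an angle less than $\pi$. Let $Q_\rho$ be the convex hull of these points and $0$. It meets the boundary of $P$ exactly in the path through the $p_i$ with $i\in\rho$.

Introduce a new coordinate $y_\rho$ for each run, with unit vector $e_\rho$. Let $Q$ be the convex hull of the sets $Q_\rho\times\{e_\rho\}$. Whenever $i\in\rho$ or $i-1\in\rho$, define a {\bf copy} of $s_i$ by
\[
s_{i,\rho}(x,y)=s_i(x)+1-y_\rho .
\]
Each side has one or two copies, and each side in $\Sigma$ has one. On $Q$ we have $s_i(x)\geq0$ and $y_\rho\leq1$. So $s_{i,\rho}$ is non-negative on $Q$, and vanishes there only when $y=e_\rho$ and $x\in Q_\rho\cap[p_{i-1},p_i]$.

Consider the arrangement formed by the $a_i$ and all the copies. Choose an open polyhedron $\Omega\supseteq Q$ which misses every closed cell disjoint from $Q$. Then the sign vectors on $\Omega$ are those which occur arbitrarily near points of $Q$. There are three kinds of such points.
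\begin{itemize}
\item Near a point where no copy vanishes, we see vectors of the hub. All of them occur near $(0,e_\rho)$.
\item At $(p_i,e_\rho)$ with $i\in\rho$, exactly $a_i$, $s_{i,\rho}$ and $s_{i+1,\rho}$ vanish. Since $s_{i,\rho}-s_{i+1,\rho}=b_i$, the nearby sign vectors form petal $i$, with all other copies positive.
\item Every remaining point lies on a segment between two points of the second kind. Its nearby sign vectors also occur near either endpoint.
\end{itemize}
Thus assigning to each side the minimum of the signs of its copies maps the realizable COM on $\Omega$ onto $\Lambda_m$.

A side outside $\Sigma$ is either deleted or prescribed to be $+$ in our minor. Doing the same to all its copies exhibits our minor as a minor of the realizable COM on $\Omega$. \qed

\subsection{Two facts about $F$-matroids}

\begin{lemma}\label{lem:basic}
Let $M$ be an $F$-matroid.
\begin{enumerate}
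\item If $\rk(T\cup A)=\rk(T)+|A|$, then $(M/A)|T=M|T$.
\item Suppose the vector $(1,-1)$ supported on $\{e,e'\}$ is an $F$-circuit. Then deleting $e'$ and deleting $e$ give the same $F$-matroid, after renaming $e$ as $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), every circuit contained in $T\cup A$ is contained in $T$.

In (2), let $C$ be an $F$-circuit with $C(e)\neq0=C(e')$. The union of its support with $\{e,e'\}$ has nullity two. Modular elimination of $e$ shows that moving the entry $C(e)$ from $e$ to $e'$ gives an $F$-circuit. The same holds with $e$ and $e'$ exchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

Write $\cL=\cL(\cR,k)$. Let $I\subseteq I'$ be faces of $\Delta$. By \eqref{eq:lift}, covectors of $M_{I'}$ restrict to covectors of $M_I$. Conversely, a covector of $M_I$ extended by $+$ is a covector of $M_{I'}$. This is because covectors of $R_I$ extend to $R_{I'}$, and $1\in1\boxplus y$ for every $y\in\Sg$. Passing through the intersection of two faces, we obtain
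\begin{equation}\label{eq:restrict}
Y|_{E_I}\in M_I\qquad\text{for all $Y\in\cL$ and $I\in\Delta$.}
\end{equation}

Let $X,Y\in\cL$, where $X$ comes from $M_I$. Then $X\circ(-Y)$ is positive outside $E_I$, and its restriction to $E_I$ lies in $M_I$ by \eqref{eq:restrict}. This proves (FS). For (SE) we may assume by symmetry that $X(e)=-$, so that $e\in E_I$. Eliminate $e$ between $X|_{E_I}$ and $Y|_{E_I}$ in $M_I$, and extend by $+$. Thus $\cL$ is a COM, and \eqref{eq:restrict} gives the description of its faces.

\medskip

{\em Proof of (1).} Let linear forms $(u_j)_{j\in J}$ realize all the $R_I$. Introduce independent coordinates $z_{js}$ and $t_j$, and put $w_{js}=z_{js}+u_j$. Consider the open cone defined by
\[
z_{js}>t_j,\qquad w_{js}>t_j,\qquad \sum_{j\in N}t_j>0\quad\text{for all } N\subseteq J \text{ with } N\notin\Delta .
\]
At a point of this cone, let $I$ be the set of $j$ for which some $z_{js}$ or $w_{js}$ is non-positive. Then $t_j<0$ for all $j\in I$, so $I\in\Delta$. Hence the sign vector of the point lies in $\cL$.

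Conversely, given $I\in\Delta$ and a covector of $M_I$, choose a point realizing it. For $j\in I$, take $t_j$ below all the $z_{js}$ and $w_{js}$. For $j\notin I$, take $t_j$ very large and the $z_{js}$ larger still. Every non-face contains some $j\notin I$, so the resulting point lies in the cone.

\medskip

{\em Proof of (2).} Let $M$ be an $F$-envelope. By (E2), $M|E_I=\iota_*M_I$ for every $I\in\Delta$. Fix $S\subseteq J$ with $5|S|\leq k$, and put $B_S=\{z_{j0},w_{j0}:j\in S\}$.

For $A\subseteq\{z_{js}:j\in S,\ s\geq1\}$, write $A^+=\{w_{js}:z_{js}\in A\}$. Call $A$ {\bf free} if $\rk(B_S\cup A)=\rk(B_S)+|A|$. The relation $w_{js}-z_{js}=w_{j0}-z_{j0}$ in $M_{\{j\}}$ shows that $A^+$ lies in the closure of $B_S\cup A$. So if $A$ is free and $A_1\subseteq A$, then $A\setminus A_1$ is independent over $A_1\cup A_1^+$. Lemma~\ref{lem:basic}(1), applied to $M/A_1$, now gives
\begin{equation}\label{eq:free}
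(M/A)|A_1^+=(M/A_1)|A_1^+ .
\end{equation}

A {\bf transversal} is a set $Z$ containing one element $z_{js}$ with $s\geq1$ for each $j\in S$. For each $j$, the elements $z_{j1},\ldots,z_{jk}$ are independent. Since $k\geq5|S|$, a greedy choice produces a transversal which is independent over any given set of rank at most $4|S|$. In particular, there is a free transversal $Z$. Define
\[
N_S=(M/Z)|Z^+,
\]
identifying $Z^+$ with $S$.

We claim that $N_S$ does not depend on $Z$. Suppose first that $Z$ and $Z'$ differ only in $z_{js}\in Z$ and $z_{js'}\in Z'$, and that $A=Z\cup Z'$ is free. By \eqref{eq:free}, both candidates for $N_S$ are restrictions of $(M/A)|A^+$. Apply \eqref{eq:free} again with $A_1=\{z_{js},z_{js'}\}$. Its right side can be computed in $\iota_*M_{\{j\}}$, and has the $F$-circuit $(1,-1)$ on $\{w_{js},w_{js'}\}$. So the two candidates agree by Lemma~\ref{lem:basic}(2).

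For arbitrary free transversals $Z$ and $Z'$, choose a transversal $Z''$ independent over $B_S\cup Z\cup Z'$. Both $Z\cup Z''$ and $Z'\cup Z''$ are free. We can therefore pass from $Z$ to $Z''$, and then to $Z'$, by single exchanges of the kind just considered. This proves the claim.

A free transversal for $S'$ restricts to a free transversal for any $S\subseteq S'$, so \eqref{eq:free} gives $N_{S'}|S=N_S$. If $S\in\Delta$, then $N_S$ can be computed in $\iota_*M_S$. Contracting $Z$ there turns the chosen forms $w_{js}$ into the $u_j$, so $N_S=\iota_*R_S$. \qed

\subsection{Proof of Theorem~\ref{thm:np}}

We may assume that each clause of $\Phi$ involves three distinct variables. Let $J$ consist of an element $g$, elements $f_i,u_i,v_i$ for each variable $i$, and an element $h_c$ for each clause $c$. For a variable $i$ occurring in $c$, let $\varepsilon_{ci}=\pm1$ be the sign of its literal. Consider the formal relations
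\begin{gather}
f_i=u_i+g,\qquad f_i=v_i+g,\label{eq:var}\\
h_c=g+\sum_{i\in c}\varepsilon_{ci}u_i,\qquad h_c+g=\sum_{i\in c}\varepsilon_{ci}v_i.\label{eq:clause}
\end{gather}
Let the facets of $\Delta$ be their supports. Give each facet the oriented matroid whose only signed circuit, up to sign, is that of its relation. Give all other faces the free oriented matroid. No support contains another, so this defines an atlas $\cR$.

Put $\cL_\Phi=\cL(\cR,55)$. Each facet has at most five elements and rank at most four, so $\cL_\Phi$ has rank at most $4+5\cdot56=284$. Each facet contributes a bounded number of sign vectors, so they can all be listed in polynomial time.

Suppose that $\Phi$ has a satisfying assignment $(\sigma_i)$, where $\sigma_i=1$ means true and $\sigma_i=-1$ means false. Take $g$ and the $u_i$ to be independent coordinates, and set
\[
v_i=u_i+\sigma_ig,\qquad f_i=u_i+2g,\qquad h_c=g+\sum_{i\in c}\alpha_{ci}\varepsilon_{ci}u_i .
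\]
Here $\alpha_{ci}=4$ for one true literal of $c$, and $\alpha_{ci}=1$ for the other two literals. Then $f_i=v_i+(2-\sigma_i)g$, and
\[
h_c+\Bigl(\sum_{i\in c}\alpha_{ci}\varepsilon_{ci}\sigma_i-1\Bigr)g=\sum_{i\in c}\alpha_{ci}\varepsilon_{ci}v_i .
\]
Both coefficients of $g$ are positive, so these forms realize $\cR$. By Theorem~\ref{thm:universal}(1), $\cL_\Phi$ is realizable.

Conversely, suppose that $\cL_\Phi$ has an $\Sg$-envelope. Theorem~\ref{thm:universal}(2) provides compatible oriented matroids $N_S$ for $|S|\leq11$. Put $S_i=\{g,f_i,u_i,v_i\}$. By \eqref{eq:var}, $N_{S_i}$ has rank two and has $\{g,u_i\}$ as a basis. It therefore has a unique covector $Y_i$ with $Y_i(u_i)=0$ and $Y_i(g)=+$. Declare variable $i$ to be true if $Y_i(v_i)=+$, and false otherwise.

Let $c$ be a clause, and put $S=\{h_c\}\cup\bigcup_{i\in c}S_i$, so that $|S|=11$. The set $\{g\}\cup\{u_i:i\in c\}$ is independent in $N_S$. Hence some covector $Y$ of $N_S$ has $Y(g)=+$ and $Y(u_i)=0$ for all $i\in c$. Orthogonality to the first circuit in \eqref{eq:clause} gives $Y(h_c)=+$. Orthogonality to the second then gives $\varepsilon_{ci}Y(v_i)=+$ for some $i\in c$. By compatibility $Y|_{S_i}=Y_i$, so our assignment satisfies $c$. Thus $\Phi$ is satisfiable.

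Together with Lemma~\ref{lem:envelope}, this shows that $\cL_\Phi$ is a fiber of an oriented matroid if and only if $\Phi$ is satisfiable. \qed

\begin{thebibliography}{BLSWZ99}

\bibitem[BB16]{BB} M.~Baker and N.~Bowler, {\em Matroids over hyperfields}, arXiv:1601.01204.

\bibitem[BCK18]{BCK} H.-J.~Bandelt, V.~Chepoi and K.~Knauer, {\em COMs: complexes of oriented matroids}, J. Combin. Theory Ser. A {\bf 156} (2018), 195--237.

\bibitem[BLSWZ99]{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, {\em Oriented Matroids}, second edition, Cambridge University Press, 1999.

\bibitem[CKP20]{CKP} V.~Chepoi, K.~Knauer and M.~Philibert, {\em Two-dimensional partial cubes}, Electron. J. Combin. {\bf 27} (2020).

\bibitem[GK26]{GK} Q.~Gu and K.~Knauer, {\em Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil--Las Vergnas fail}, arXiv:2609.15850.

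\bibitem[KM20]{KM} K.~Knauer and T.~Marc, {\em On tope graphs of complexes of oriented matroids}, Discrete Comput. Geom. {\bf 63} (2020), 377--417.

\bibitem[Law83]{Law} J.~Lawrence, {\em Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. {\bf 104} (1983), 155--173.

\bibitem[Oxl11]{Oxley} J.~Oxley, {\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem[PT82]{PT} S.~Poljak and D.~Turz\'ik, {\em A note on sticky matroids}, Discrete Math. {\bf 42} (1982), 119--123.

\bibitem[RG99]{RG} J.~Richter-Gebert, {\em Testing orientability for matroids is NP-complete}, Adv. in Appl. Math. {\bf 23} (1999), 78--90.

\end{thebibliography}

\end{document}
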